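\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\bG}{\mathbb G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sV}{\mathsf V}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[An elementary approach to support varieties]{An elementary approach to support varieties for rational representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G05, 20C20, 20G10}
\keywords{support variety, 1-parameter subgroup, infinitesimal group scheme}

\begin{abstract}
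We give a short, self-contained proof of Friedlander's theorem on the support varieties $V(G)_M$ of rational modules for a linear algebraic group $G$ of exponential type. The deepest assertion of that theorem, that supports detect injectivity over Frobenius kernels, is proved here from textbook facts. The \v Cech complex of a projective space replaces the use of Borel subgroups and flag varieties, and a single Bockstein replaces the nilpotence theorem proved with Steenrod operations. For infinite dimensional modules this assertion requires field extensions, as we show by example.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of the main theorem of \cite{F1}. Let $G$ be a linear algebraic group of exponential type over an algebraically closed field $k$ of characteristic $p>0$. E.~Friedlander attaches to each rational $G$-module $M$ a subset $V(G)_M$ of the space of 1-parameter subgroups of $G$. His theorem \cite[Theorem 4.6]{F1} (numbered 5.6 in the arXiv source, whose wording we follow) lists eight properties of $M\mapsto V(G)_M$. We restate and prove it as Theorem \ref{main}. The corresponding theorem of \cite{F1} for $\bG_a$ is a special case.

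The proof in \cite{F1}, like the later treatment in \cite{F2}, rests on two bodies of earlier work. The first is the theory of $\pi$-points \cite{FP2}, used to compare two $p$-nilpotent operators on an infinite dimensional module. The second is the theorem that 1-parameter subgroups detect injectivity over a Frobenius kernel, and this is where the main difficulty lies. For unipotent groups it was proved by C.~Bendel \cite{Be}. He invokes the nilpotence theorem \cite[1.6]{SFB} of A.~Suslin, Friedlander and Bendel, an analogue of a theorem of J.-P.~Serre \cite{Se1} which is proved with Steenrod operations. J.~Pevtsova \cite{P1}, \cite{P2} passed to the general case by means of Borel subgroups and a spectral sequence on the flag variety. See \cite[Part II]{BIKP} for a more recent account.

We use none of these results. Seven of the eight properties follow from the definitions and two short calculations, Propositions \ref{perturb} and \ref{compare}. For the remaining one, we study an infinitesimal group scheme having a module which is not injective but becomes injective on every proper subgroup scheme. Two observations make this easy.
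\begin{enumerate}
\item A non-trivial simple module has no non-zero fixed vector, so the \v Cech complex of its projective space yields a finite injective resolution of the given module. Hence the group scheme is unipotent (Proposition \ref{unipotent}).
\item In the unipotent case one does not need to prove that any cohomology class is nilpotent. One relation $\eta\cdot\beta\mu=0$ in degree 3 suffices, and it comes from the Leibniz rule for the Bockstein $\beta$ (Proposition \ref{additive}).
\end{enumerate}
Dade's lemma for infinite dimensional modules is obtained along the way.

We have not seen these two arguments elsewhere, but they have clear antecedents. The first is in the spirit of D.~Quillen's descent along flag bundles \cite{Q}. The idea of applying a Bockstein to a relation of degree 2 comes from \cite{Se1} and \cite{SFB}. The induction on the order, the periodicity isomorphism, and the use of a pencil of subgroups are taken from \cite{Ch}, \cite{BCR} and \cite{Be}. Propositions \ref{perturb}, \ref{compare} and \ref{fibers} are known; we credit and prove each of them.

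Property (7), the detection of injectivity, needs two corrections. The condition ``$B_s=0$ for $s>r$'' should read ``$s\geq r$'', as it does in the version for $\bG_a$ in \cite{F1}. Moreover, for infinite dimensional modules one must allow points over extensions of $k$, as is done in \cite{P1} and \cite{F2}. Section \ref{sec:ex} shows that the statement is false without either correction. We prove the corrected statement for all modules, and the statement with $k$-points alone for finite dimensional modules.

Throughout, $K$ denotes an algebraically closed extension of $k$, and $M_K=M\otimes K$. Modules are rational and may be infinite dimensional, and subgroups are closed subgroup schemes. We write $G_{(r)}$ for the $r$-th Frobenius kernel of $G$, and $kG$ for the union of the algebras $kG_{(r)}$ dual to $k[G_{(r)}]$. There is no restriction on $p$.

\section{$p$-nilpotent operators at 1-parameter subgroups}

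In this section we recall the definitions of \cite{F1} and make the two calculations mentioned above.

Let $v_j$ be the functional on $k[\bG_a]=k[T]$ which takes the coefficient of $T^j$, and let $u_s=v_{p^s}$. Then
$$k\bG_{a(r)}=k[u_0,\ldots,u_{r-1}]/(u_0^p,\ldots,u_{r-1}^p),$$
and $v_j^p=0$ for $j>0$. If $\phi$ is a homomorphism from $\bG_a$ or $\bG_{a(r)}$ to $G$, then $\phi(T)$ acts on any $G$-module as $\sum_j\phi_*(v_j)T^j$. If $\phi$ and $\phi'$ commute, comparing coefficients in $\phi(T)\phi'(T')=\phi'(T')\phi(T)$ shows that all the operators $\phi_*(v_i)$, $\phi'_*(v_j)$ commute. The subgroups of $\bG_{a(r)}$ are the $\bG_{a(j)}$ with $0\leq j\leq r$.

An operator $x$ on a vector space $M$ with $x^p=0$ is said to \emph{act freely} if it makes $M$ a free $k[u]/u^p$-module. Every $k[u]/u^p$-module is a direct sum of Jordan blocks. Thus $x$ acts freely if and only if $\ker x=x^{p-1}M$, and in that case $\ker x^{p-1}=xM$.

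\begin{defn}\label{exptype}
Let $G$ be a connected linear algebraic group with Lie algebra $\fg$. Write $\cN_p(\fg)$ for the variety of $B\in\fg$ with $B^{[p]}=0$, and $C_r$ for the variety of commuting $r$-tuples in $\cN_p(\fg)$. Write $V_r(G)$ for the scheme of homomorphisms $\bG_{a(r)}\to G$. A \emph{structure of exponential type} on $G$ is a $G$-equivariant morphism $\cN_p(\fg)\times\bG_a\to G$, $(B,T)\mapsto\cE_B(T)$, with these properties.
\begin{enumerate}
\item Each $\cE_B$ is a homomorphism, and $\cE_{\alpha B}(T)=\cE_B(\alpha T)$.
\item If $[B,B']=0$, then $\cE_B$ and $\cE_{B'}$ commute.
\item Every homomorphism $\bG_a\to G$ has the form $\cE_{\ul B}(T)=\prod_s\cE_{B_s}(T^{p^s})$ for a commuting sequence $\ul B=(B_0,B_1,\ldots)$ with finitely many non-zero terms.
\item For each $r$, restricting $\cE_{\ul B}$ to $\bG_{a(r)}$ gives an isomorphism $C_r\to V_r(G)$.
\end{enumerate}
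\end{defn}

The identities in (1) and (2) hold at $K$-points as well, because $k$-points are dense. We identify $C_r$ with the set of sequences having $B_s=0$ for $s\geq r$. The set $V(G)$ of homomorphisms $\bG_a\to G$ is given the weakest topology for which all restriction maps $pr_r:V(G)\to V_r(G)(k)$ are continuous. Let $\Lambda_{r,r}$ be the involution of $V_r(G)\simeq C_r$ which reverses an $r$-tuple, and let $\Lambda_r=\Lambda_{r,r}\circ pr_r$. Explicitly,
\begin{equation}\label{reverse}
\Lambda_r(\cE_{\ul B})(T)=\prod_{s=0}^{r-1}\cE_{B_s}(T^{p^{r-1-s}}).
\end{equation}

\begin{defn}
For $\ul B$ as above, set $\theta_{\ul B}=\sum_s(\cE_{B_s})_*(u_s)$. The summands commute, so $\theta_{\ul B}^p=0$. For a $G$-module $M$, set
\begin{align*}
V(G)_M&=\{\cE_{\ul B}\in V(G):\theta_{\ul B}\text{ does not act freely on }M\},\\
V_r(G)_M(k)&=\{\psi\in V_r(G)(k):\psi_*(u_{r-1})\text{ does not act freely on }M\}.
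\end{align*}
The module $M$ has \emph{exponential degree $<p^r$} if $(\cE_B)_*(u_s)$ acts as zero on $M$ for all $B\in\cN_p(\fg)$ and all $s\geq r$.
\end{defn}

The next proposition is due to Friedlander and Pevtsova \cite[2.2]{FP1}; see also \cite[6.4]{SFB}. Its proof involves no assumption on the dimension of $M$.

\begin{prop}\label{perturb}
Consider a family of commuting operators on a vector space $M$, each with $p$-th power zero, and let $I$ be the span of their non-empty products. If $x,w\in I$ and $w-x\in I^2$, then $x$ acts freely if and only if $w$ does.
\end{prop}

\begin{proof}
Every element of $I$ has $p$-th power zero. By induction and symmetry, it suffices to assume that $x$ acts freely and to treat $w=x+yz$ with $y,z\in I$. The operator $h=\sum_{i=0}^{p-2}w^ix^{p-2-i}$ satisfies
$$w^{p-1}-x^{p-1}=yzh,\qquad x^{p-1}+wh=(w-x)^{p-1}=(yz)^{p-1}.$$
Let $m\in\ker w$, so that $xm=-yzm$. Then $x^{p-1}ym=0$, so $ym=xa$ for some $a$. Next, $x(m+za)=0$, so $m+za=x^{p-1}b$ for some $b$. Setting $n=a+yhb$, we find
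$$m=w^{p-1}b-zn,\qquad wn=y(m+za)+ywhb=y(yz)^{p-1}b=0.$$
Thus $\ker w\subset w^{p-1}M+z\ker w$. Iterating and using $z^p=0$ gives $\ker w=w^{p-1}M$.
\end{proof}

The following is P.~Sobaje's calculation \cite[2.3]{So}, written with generating functions.

\begin{prop}\label{compare}
Let $G$ be an affine group scheme, and let $\phi_s:\bG_{a(s+1)}\to G$, for $0\leq s<r$, be commuting homomorphisms. Define $\psi:\bG_{a(r)}\to G$ by $\psi(T)=\prod_s\phi_s(T^{p^{r-1-s}})$. On any $G$-module, $\psi_*(u_{r-1})$ acts freely if and only if $\sum_s\phi_{s*}(u_s)$ does.
\end{prop}

\begin{proof}
The operator $\psi_*(u_{r-1})$ is the coefficient of $T^{p^{r-1}}$ in
$$\prod_{s=0}^{r-1}\Big(1+\sum_{j>0}\phi_{s*}(v_j)\,T^{jp^{r-1-s}}\Big).$$
The contributions involving just one of the operators $\phi_{s*}(v_j)$ add up to $\sum_s\phi_{s*}(u_s)$. All others are products of two or more of these operators. Apply Proposition \ref{perturb}.
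\end{proof}

\section{Detecting injectivity for infinitesimal group schemes}

In this section $G$ is an infinitesimal group scheme. It has \emph{height $\leq r$} if $f^{p^r}=0$ for all $f$ in the augmentation ideal of $k[G]$. Our goal is Corollary \ref{detect}.

We use the following standard facts about modules for finite group schemes \cite[I.3, I.4, I.8]{J}. Injective and projective modules coincide. Injectivity is preserved by restriction to a subgroup, by induction, by extension of scalars, and by tensoring with any module. A $G$-module $M$ is injective if $\Ext^1_G(L,M)=0$ for all simple $L$. For a subgroup $H$ one has $\Ind_H^GM\simeq M\otimes k[G/H]$. Cohomology commutes with extension of scalars. Finally, $G$ is \emph{unipotent} if $k$ is its only simple module. In that case its subgroups and quotients are unipotent, $kG$ is local, injective modules are free, and $H^1(G,k)\neq0$ unless $G=1$.

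\begin{defn}
A $G$-module $M$ is \emph{critical} if it is not injective, but for every $K/k$ the restriction of $M_K$ to each proper subgroup $H\subset G_K$ is injective.
\end{defn}

If $M$ is critical, then $G\neq1$. Moreover, by induction from $H$,
\begin{equation}\label{induced}
M_K\otimes_KK[G_K/H]\ \text{ is an injective $G_K$-module for every proper }H\subset G_K.
\end{equation}

Field extensions enter through a well-known fact of commutative algebra (cf.\ \cite[\S2]{N}).

\begin{prop}\label{fibers}
Let $C$ be a possibly unbounded complex of flat modules over a commutative noetherian $k$-algebra $R$. If $C\otimes_RK$ is exact for every $K$ and every $k$-algebra map $R\to K$, then $C$ is exact.
\end{prop}

\begin{proof}
Otherwise choose an ideal $I$ maximal among those for which $C/IC$ is not exact. For $a\notin I$, tensor $C$ with
$$0\to R/(I:a)\xrightarrow{\ a\ }R/I\to R/(I,a)\to0.$$
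The third complex is exact, so the first is not, and therefore $(I:a)=I$. Hence $I$ is prime, and every $a\notin I$ acts bijectively on $H^*(C/IC)$. It follows that $H^*(C/IC)=H^*(C\otimes_R\operatorname{Frac}(R/I))$. This vanishes, as one sees by passing to the algebraic closure. That contradicts the choice of $I$.
\end{proof}

\begin{prop}\label{unipotent}
If $G$ has a critical module $M$, then $G$ is unipotent.
\end{prop}

\begin{proof}
Suppose that $E$ is a non-trivial simple $G$-module, and let $S=k[x_1,\ldots,x_n]$ be the algebra of polynomial functions on $E$. Let $G$ have height $\leq r$ and put $q=p^r$. Then $q$-th powers in $S$ are $G$-invariant. So for each non-constant monomial $f$, the group scheme $G$ acts on the graded algebra $A=S[1/f]=S[1/f^q]$. This algebra is free over the invariant subalgebra $R=k[x_1^q,\ldots,x_n^q][1/f^q]$. We claim that $M\otimes A$ is injective.

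First consider a fiber $A'=A\otimes_RK$. It has the form $K[x_1,\ldots,x_n]/((x_i-c_i)^q)_i$ for a vector $c\in E_K$, and $c\neq0$ because $f(c)\neq0$. Since $E_K$ has no non-zero invariants, the stabilizer $H\subset G_K$ of $c$ is a proper subgroup. The orbit map identifies $G_K/H$ with a closed subscheme of $\operatorname{Spec}A'$ \cite[III, \S3, 5.2]{DG}. This gives an equivariant surjection $A'\to K[G_K/H]$, whose kernel $I$ is nilpotent because $A'$ is artinian and local.

Each $N=I^j/I^{j+1}$, $j\geq0$, is an equivariant $K[G_K/H]$-module. As a $G_K$-module it is a summand of $K[G_K/H]\otimes_KN$, since $n\mapsto1\otimes n$ splits the multiplication map. By (\ref{induced}), each $M_K\otimes_KN$ is injective. Hence so is $M_K\otimes_KA'$.

Now let $L$ be a simple $G$-module. Splice a projective and an injective resolution of $L$ to obtain an exact complex $P$ of finite dimensional projectives. The terms of $C=\Hom_G(P,M\otimes A)$ are $R$-module summands of sums of copies of $M\otimes A$, so they are flat. The complex
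$$C\otimes_RK=\Hom_{G_K}(P_K,M_K\otimes_KA')$$
is exact by the preceding paragraph. By Proposition \ref{fibers}, $C$ is exact, so $\Ext^1_G(L,M\otimes A)=0$. This proves the claim. In particular, the summand $M\otimes A_0$ is injective, where $A_0$ is the part of $A$ of degree zero.

The cohomology of the structure sheaf of $\mathbb P^{n-1}$ is $k$, concentrated in degree zero \cite[III.5.1]{H}. Thus the \v Cech complex
$$0\to k\to\bigoplus_iS[1/x_i]_0\to\bigoplus_{i<j}S[1/x_ix_j]_0\to\cdots\to S[1/x_1\cdots x_n]_0\to0$$
is an exact sequence of $G$-modules. Tensoring with $M$ gives a finite injective resolution of $M$. Since injectives are projective, this resolution splits, starting from the right. So $M$ is injective, a contradiction.
\end{proof}

For the unipotent case we recall the Bockstein. The algebra $H^*(G,k)$ is the cohomology of the cosimplicial commutative ring $C^n=k[G^{\times n}]$. The $p$-th power map of $C^\bullet$ induces a $p$-linear ring endomorphism $F$ of $H^*(G,k)$. Let $W_n$ denote Witt vectors of length $n$, with multiplicative section $a\mapsto[a]$ and shift $\sV$; these satisfy $\sV(b)[a]=\sV(ba^p)$ in $W_2$ \cite[II.6]{Se2}. The Bockstein $\beta$ is the connecting homomorphism of
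$$0\to C^\bullet\xrightarrow{\ \sV\ }W_2(C^\bullet)\to C^\bullet\to0.$$
It is natural in $G$ and in $k$, and it commutes with $F$. It satisfies
\begin{equation}\label{leibniz}
\beta(ab)=\beta(a)F(b)+(-1)^{\deg a}F(a)\beta(b),\qquad\beta\beta=0.
\end{equation}
Indeed, for a cocycle $a$ the class $\beta(a)$ is represented by $a'$, where $d[a]=\sV(a')$. The first formula follows by applying $d$ to $[a\cup b]=[a]\cup[b]$. For the second, write $d[a]=\sV(y)$ in $W_3(C^\bullet)$; then $y$ is a cocycle of $W_2(C^\bullet)$ lifting $a'$. Taking $a\in k$ in the first formula shows that $\beta$ is $p$-linear.

The space $H^1(G,k)$ consists of the homomorphisms $\lambda:G\to\bG_a$, viewed as elements of $k[G]$, and $F\lambda=\lambda^p$. For $G=\bG_{a(s)}$ it has basis $\lambda_i=T^{p^i}$, $0\leq i<s$. Up to sign, $\beta\lambda_i$ is the class of the cocycle $\big(\sum_{0<j<p}\frac1p\binom pjX^jY^{p-j}\big)^{p^i}$. The standard computation \cite[I.4.27]{J} shows, for every $p$, that
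\begin{equation}\label{basis}
\{\beta\lambda_i\}_{0\leq i<s}\ \cup\ \{\lambda_i\lambda_j\}_{0\leq i<j<s}\quad\text{is a basis of }H^2(\bG_{a(s)},k).
\end{equation}

\begin{prop}\label{additive}
If $G$ is unipotent and has a critical module $M$, then $G\simeq\bG_{a(s)}$ for some $s\geq1$.
\end{prop}

\begin{proof}
\emph{Step 1: periodicity.} Let $\mu:G\to\bG_{a(1)}$ be non-zero, hence surjective, with kernel $H$. By (\ref{basis}) for $s=1$, a non-zero multiple of $\beta\mu$ is represented by the inflation
$$0\to k\to k[G/H]\to k[G/H]\to k\to0$$
of the periodic extension of $k[u]/u^p$-modules. After tensoring with $M$, the two middle terms are injective by (\ref{induced}). Hence
\begin{equation}\label{period}
\beta\mu:\Ext^1_G(N,M)\to\Ext^3_G(N,M)\quad\text{is bijective for every $G$-module }N.
\end{equation}
The same holds over every $K$.

\emph{Step 2: the kernel of $F$ on $H^1(G,k)$ is a line.} This kernel is $\Hom(G,\bG_{a(1)})$. It is non-zero, because $F$ is nilpotent on $H^1(G,k)\neq0$. Suppose it contains linearly independent elements $\mu,\nu$, and consider the map of free $k[t]$-modules
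$$\beta\mu+t\,\beta\nu:\ H^1(G,M)\otimes k[t]\to H^3(G,M)\otimes k[t].$$
Its fiber at $t=c\in K$ is multiplication by $\beta(\mu+c^{1/p}\nu)$, which is bijective by (\ref{period}). So the map is bijective by Proposition \ref{fibers}. But $\beta\nu$ is injective, so the map raises the degree in $t$ by exactly one, and its image contains no non-zero constant. Therefore $H^3(G,M)=0$, whence $H^1(G,M)=0$ and $M$ is injective. This is a contradiction.

\emph{Step 3: a relation in degree 3.} Let $s$ be least such that $F^s=0$ on $H^1(G,k)$, and choose $\lambda$ with $F^{s-1}\lambda\neq0$. By Step 2, $\dim H^1(G,k)\leq s$, so $\lambda,F\lambda,\ldots,F^{s-1}\lambda$ is a basis. Thus $\lambda$ is a surjection $G\to Q=\bG_{a(s)}$ inducing an isomorphism on $H^1$. We identify $F^i\lambda$ with $\lambda_i$ and put $\mu=\lambda_{s-1}$. It remains to show that $U=\ker\lambda$ is trivial, so suppose that it is not. We claim that
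\begin{equation}\label{relation}
\eta\cdot\beta\mu=0\ \text{ in }H^3(G,k)\quad\text{for some non-zero }\eta\in H^1(G,k).
\end{equation}

Since $U\neq1$ and both $U$ and $Q$ are unipotent, $H^1(U,k)^Q\neq0$. The exact sequence of low degree terms \cite[I.6.6]{J},
$$H^1(Q,k)\xrightarrow{\ \sim\ }H^1(G,k)\to H^1(U,k)^Q\to H^2(Q,k)\to H^2(G,k),$$
shows that its last map has a non-zero kernel. This kernel is stable under the nilpotent operator $F$, so it contains some $\zeta\neq0$ with $F\zeta=0$. Now $F$ raises every index in (\ref{basis}) by one, with $\lambda_s=0$. Hence
$$\zeta=a\,\beta\mu+\lambda'\mu\qquad\text{with }a\in k\text{ and }\lambda'\in\operatorname{span}(\lambda_0,\ldots,\lambda_{s-2}).$$
If $\lambda'=0$, then $\beta\mu=0$ in $H^2(G,k)$, and we take $\eta=\mu$. Otherwise $\eta=F\lambda'$ is non-zero. Since $F\mu=0$, formula (\ref{leibniz}) then gives $0=\beta\zeta=-\eta\cdot\beta\mu$ in $H^3(G,k)$. This proves (\ref{relation}).

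\emph{Step 4: the contradiction.} The algebra $kG$ is local and self-injective, so it has a unique minimal left ideal $k\sigma$. We may assume that $\sigma M=0$. Indeed, choose $m_i\in M$ such that the $\sigma m_i$ form a basis of $\sigma M$. The $m_i$ freely generate a submodule, since the map from the free module is injective on its socle. This submodule splits off, and a complement is critical and is killed by $\sigma$.

Let $J=k\cdot1+k\eta\subset k[G]$, the extension of $k$ by $k$ defined by $\eta$. The class of $M\otimes J$ in $\Ext^1_G(M,M)$ is killed by $\beta\mu$, by (\ref{relation}). So it is zero, by (\ref{period}). Thus $M\otimes J\simeq M\oplus M$, and consequently $\sigma$ kills $M\otimes J^{\otimes n}$ for every $n$.

For large $n$, multiplication maps $J^{\otimes n}$ onto the subalgebra of $k[G]$ generated by $\eta$, which is $k[G/\ker\eta]$. So $\sigma$ kills $M\otimes k[G/\ker\eta]$. But this module is non-zero, and it is free by (\ref{induced}). This contradiction shows that $U=1$.
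\end{proof}

We obtain the detection theorem of \cite{SFB}, \cite{Be}, \cite{P1} and \cite{P2}.

\begin{thm}\label{subgroup}
Let $G$ be infinitesimal of height $\leq r$, and let $M$ be a $G$-module which is not injective. Then there exist $K/k$ and a subgroup $\bG_{a(s),K}\subset G_K$, with $1\leq s\leq r$, over which $M_K$ is not injective.
\end{thm}

\begin{proof}
Among all $K$ and all $H\subset G_K$ over which $M_K$ is not injective, choose a pair with $\dim_KK[H]$ minimal. Then $M_K$ is a critical $H$-module. Propositions \ref{unipotent} and \ref{additive}, applied over $K$, give $H\simeq\bG_{a(s),K}$. Finally, $s\leq r$ because $H$ has height $\leq r$.
\end{proof}

\begin{cor}\label{detect}
Let $G$ be infinitesimal of height $\leq r$. A $G$-module $M$ is injective if and only if $\psi_*(u_{r-1})$ acts freely on $M_K$ for every $K/k$ and every non-trivial $\psi:\bG_{a(r),K}\to G_K$.
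\end{cor}

\begin{proof}
A non-trivial $\psi$ has the form $\psi(T)=\iota(T^{p^{r-s}})$ for an embedding $\iota:\bG_{a(s),K}\to G_K$ with $s\geq1$. Thus $\psi_*(u_{r-1})=\iota_*(u_{s-1})$. If $M$ is injective, then $M_K$ is free over $K\bG_{a(s)}$, so this operator acts freely.

If $M$ is not injective, choose $\iota:\bG_{a(s),K}\to G_K$ as in Theorem \ref{subgroup}. As an algebra, $K\bG_{a(s)}$ is also the group algebra of $\bG_{a(1)}^{\times s}$, with the $u_i$ as primitive generators. Apply Theorem \ref{subgroup} again, to this group scheme of height one. An embedding of $\bG_{a(1)}$ in it has the form $T\mapsto(c_0T,\ldots,c_{s-1}T)$. So, after enlarging $K$, there are $c_i\in K$, not all zero, such that $\sum_ic_i\,\iota_*(u_i)$ does not act freely on $M_K$.

Write $c_i=a_i^{p^i}$. Apply Proposition \ref{compare} with $\phi_i(T)=\iota(a_iT)$ for $i<s$ and $\phi_i$ trivial for $s\leq i<r$. For $i<s$ we have $\phi_{i*}(u_i)=c_i\,\iota_*(u_i)$. Hence $\psi(T)=\iota\big(\sum_ia_iT^{p^{r-1-i}}\big)$ is a non-trivial homomorphism for which $\psi_*(u_{r-1})$ does not act freely.
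\end{proof}

\section{Support varieties for groups of exponential type}

We now prove Friedlander's theorem. As in \cite{F1}, when $G$ is defined over $\mathbb F_p$ we write $M^{(1)}$ for the pull-back of $M$ along the Frobenius endomorphism $F:G\to G$. For a matrix $B$, we write $B^{(1)}$ for the matrix of $p$-th powers of its entries.

\begin{thm}\label{main}
Let $G$ be a linear algebraic group with a structure of exponential type, and let $M,N$ be rational $G$-modules.
\begin{enumerate}
\item If $M$ has exponential degree $<p^r$, then
$$V(G)_M=\Lambda_r^{-1}(V_r(G)_M(k))=pr_r^{-1}\big(\Lambda_{r,r}(V_r(G)_M(k))\big).$$
\item If $\dim M<\infty$, then $V(G)_M$ is closed in $V(G)$.
\item $V(G)_{M\oplus N}=V(G)_M\cup V(G)_N$.
\item $V(G)_{M\otimes N}=V(G)_M\cap V(G)_N$.
\item In a short exact sequence of rational $G$-modules, the support of each term lies in the union of the supports of the other two.
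\item Suppose that $\cE$ is the truncated exponential $\cE_B(T)=\sum_{i<p}B^iT^i/i!$ for an embedding $G\subset GL_n$ defined over $\mathbb F_p$. Then
$$V(G)_{M^{(1)}}=\{\cE_{(B_0,B_1,\ldots)}:\cE_{(B_1^{(1)},B_2^{(1)},\ldots)}\in V(G)_M\}.$$
\item For $r>0$, the module $M$ is injective (equivalently, projective) over $G_{(r)}$ if and only if $\theta_{\ul B}$ acts freely on $M_K$ for every $K/k$ and every non-zero $\ul B\in C_r(K)$. If $\dim M<\infty$, this holds if and only if
$$V(G)_M\cap\{\cE_{\ul B}:B_s=0\text{ for }s\geq r\}\ \subset\ \{\cE_{\ul0}\}.$$
(Note that $\cE_{\ul0}\in V(G)_M$ unless $M=0$.)
\item $V(G)_M$ is stable under conjugation by $G(k)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By hypothesis, $\theta_{\ul B}$ acts on $M$ as $\sum_{s<r}(\cE_{B_s})_*(u_s)$. By (\ref{reverse}) and Proposition \ref{compare}, this acts freely if and only if $\Lambda_r(\cE_{\ul B})_*(u_{r-1})$ does. The second equality holds because $\Lambda_{r,r}$ is an involution.

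(2) The matrix of $\cE_B(T)$ on $M$ has entries in $k[\cN_p(\fg)][T]$. Choose $r$ so that their degrees in $T$ are less than $p^r$. Then the matrix of $\theta_{\ul B}$ is a regular function of $(B_0,\ldots,B_{r-1})\in C_r$. It fails to act freely exactly when
\begin{equation}\label{rank}
p\cdot\operatorname{rank}(\theta_{\ul B}^{\,p-1})<\dim M.
\end{equation}
So $V(G)_M$ is the preimage under $pr_r$ of a closed set.

(3) and (5) Restrict to $k[u]/u^p$ along $u\mapsto\theta_{\ul B}$. Over this algebra, free, projective and injective modules coincide. So summands of free modules are free. Likewise, a short exact sequence with two free terms splits, and its third term is free.

(4) We argue as in \cite[5.2]{FP2}. On $M\otimes N$, the element $\cE_{B_s}(T)$ acts as $\cE_{B_s}(T)\otimes\cE_{B_s}(T)$. Taking the coefficient of $T^{p^s}$ and summing over $s$ shows that $\theta_{\ul B}$ acts as
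$$\theta_{\ul B}\otimes1+1\otimes\theta_{\ul B}+\sum_s\ \sum_{\substack{i+j=p^s\\ i,j>0}}(\cE_{B_s})_*(v_i)\otimes(\cE_{B_s})_*(v_j).$$
By Proposition \ref{perturb}, the double sum does not affect freeness. The remaining operator defines the tensor product of two $\bG_{a(1)}$-modules. This is free if either factor is free. If neither is, the factors have Jordan blocks of sizes $a,b<p$. The tensor product then has a summand of dimension $ab$, which is prime to $p$, so it is not free.

(6) We have $F(\cE_B(T))=\cE_{B^{(1)}}(T^p)$. Comparing coefficients shows that $\theta_{\ul B}$ acts on $M^{(1)}$ as $\sum_{s\geq1}(\cE_{B_s^{(1)}})_*(u_{s-1})=\theta_{(B_1^{(1)},B_2^{(1)},\ldots)}$ acts on $M$.

(7) By Definition \ref{exptype}(4), formula (\ref{reverse}) gives a bijection from the non-zero $\ul B\in C_r(K)$ to the non-trivial homomorphisms $\psi:\bG_{a(r),K}\to G_{(r),K}$. By Proposition \ref{compare}, $\theta_{\ul B}$ acts freely on $M_K$ if and only if $\psi_*(u_{r-1})$ does. The first assertion is therefore Corollary \ref{detect} for $G_{(r)}$. If $\dim M<\infty$, then (\ref{rank}) defines a closed subvariety of $C_r$. By the Nullstellensatz, it has a non-zero $k$-point as soon as it has a non-zero $K$-point.

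(8) For $g\in G(k)$, the equivariance of $\cE$ gives $g\cE_{\ul B}g^{-1}=\cE_{g\cdot\ul B}$. It also gives $\theta_{g\cdot\ul B}=g\theta_{\ul B}g^{-1}$ as operators on $M$, and conjugation preserves freeness.
\end{proof}

\section{Two examples for the additive group}\label{sec:ex}

We conclude by justifying the form given to Theorem \ref{main}(7). Take $G=\bG_a$ with $\cE_a(T)=aT$, so that $\theta_{\ul a}=\sum_sa_s^{p^s}u_s$. Any finite sequence of commuting operators with $p$-th power zero defines a rational $\bG_a$-module. These operators give the action of the first few $u_s$, and the remaining $u_s$ act as zero.

\begin{ex}
Let $M=k\bG_{a(r)}$, with $u_s$ acting as zero for $s\geq r$. Then $M$ is injective over $\bG_{a(r)}$. However, $V(\bG_a)_M$ contains the sequence whose only non-zero term is $a_r=1$. So ``$s\geq r$'' cannot be replaced by ``$s>r$''.
\end{ex}

\begin{ex}
The need for field extensions in Dade's lemma was observed in \cite{BCR}, and the same phenomenon occurs here. Let $M=k(t)[u]/u^p$, regarded as a vector space over $k$. Let $u_s$ act as $t^su$ for $s\leq2$ and as zero for $s>2$. For non-zero $(a_0,a_1,a_2)\in k^3$, the operator
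$$\theta_{\ul a}=(a_0+a_1^pt+a_2^{p^2}t^2)\,u$$
is a non-zero $k(t)$-multiple of $u$, so it acts freely. Yet $(u_0u_1)^{p-1}$ acts as zero, so $M$ is not injective over $\bG_{a(2)}$. Thus $k$-points alone do not detect injectivity of infinite dimensional modules, with either choice of index.
\end{ex}

\end{document}
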